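\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\lot}{\mathrm{lot}}

\title{Maximum Nash Welfare Is Optimally Fair\\ Under Budget Constraints and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible goods are allocated under budget constraints, the maximum Nash welfare (MNW) solution is Pareto optimal and $1/4$-envy-free up to one good (EF1). No Pareto optimal rule can guarantee more than $1/2$-EF1, and it has been open whether this larger factor is attainable.

We close the gap by proving that $1/4$ is optimal. For every $\alpha>1/4$, there is an instance with additive valuations and a common budget in which every $\alpha$-EF1 allocation can be strictly improved for all agents. This remains true if any fixed number of goods may be removed from the envied bundle. Consequently, $1/4$ is also the exact threshold for conflict graphs, for arbitrary downward-closed constraints, and for unconstrained XOS and subadditive valuations. For goods that are small relative to the budget, we show that the limiting guarantee of MNW, which is $1/2$, is optimal as well. The proofs rest on a way of simulating many mutually exclusive instances with a single budget constraint.
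\end{abstract}

\section{Introduction}

Whether fairness can be had without giving up efficiency is one of the oldest questions in fair division~\cite{Var74}. For indivisible goods and additive valuations, Caragiannis et al.~\cite{CKMP19} gave a clean answer: every maximum Nash welfare (MNW) allocation is envy-free up to one good (EF1) and Pareto optimal (PO).

Applications often restrict the bundles that an agent may receive. A basic example is a \emph{budget constraint}, in which goods have sizes and each bundle must fit into a knapsack. MNW remains efficient under constraints, but becomes less fair. The following is known.
\begin{itemize}
\item Under a matroid constraint, MNW is $1/2$-EF1. This was shown by Cookson, Ebadian, and Shah~\cite{CES24} and by Wang, Chen, and Nong~\cite{WCN24}.
\item Under budget constraints, Wu, Li, and Gan~\cite{WLG21} prove that MNW is $1/4$-EF1, and that the factor tends to $1/2$ as the goods become small relative to the budgets. Both factors are tight for MNW. The factor $1/4$ extends to all downward-closed constraints~\cite{WCN24} and to subadditive valuations~\cite{WLG21}.
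\item Exact EF1 can be incompatible with PO for subadditive valuations~\cite{CKMP19}, for submodular valuations~\cite{CN26,MS26}, and under conflict constraints~\cite{EGI26}. For budget constraints and subadditive valuations, two-agent examples rule out factors above $1/2$ (see Section~\ref{sec:two}). We know of no stronger impossibility.
\item Other efficient rules sometimes beat MNW. For balanced allocations, MNW is only $1/2$-EF1~\cite{CES24}, yet Cookson, Shah, and Verma~\cite{CSV26} obtain exact EF1 with PO by a fixed-point argument. For two submodular agents, Chandramouleeswaran and Nimbhorkar~\cite{CN26} improve $1/2$ to $2/3$.
\end{itemize}
The last item shows that a bad example for MNW says little about the problem itself. Cookson, Ebadian, and Shah~\cite[Section~3.2]{CES24} point to the factor-two gap for budget constraints and leave open whether $1/2$-EF1 and PO can always be achieved together. We study the general form of their question.
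\begin{quote}
\emph{Under budget constraints, or under arbitrary downward-closed constraints, can any efficient rule guarantee more fairness than MNW?}
\end{quote}

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is that none can. For every $\alpha>1/4$, we construct a budget-constrained instance with no $\alpha$-EF1 and PO allocation. The agents have a common budget and strictly positive additive valuations. The impossibility persists when EF1 is relaxed to EF$k$ for any fixed $k$ and PO is relaxed to weak PO. It follows that $1/4$ is the exact threshold for conflict graphs, for downward-closed constraints, and for unconstrained XOS and subadditive valuations (Corollary~\ref{cor:all}).

We also settle the case of small goods. No factor above $1/2$ is compatible with PO, however small the goods are relative to the budget (Theorem~\ref{thm:small}). Thus both constants of Wu, Li, and Gan are optimal among all efficient rules. Finally, we show that two agents can always attain $1/2$ (Proposition~\ref{prop:two}), so no two-agent example could have closed the gap.

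Our starting point is the ``alternate worlds'' lemma of \cite{CES24}, which says that the guarantees of MNW survive taking a union of feasible sets. We use such unions against every other rule. We take the two-agent examples of \cite{WLG21} on which MNW is unfair, and form a union of rescaled copies in which every fair allocation is dominated. Most of the work goes into realizing this union with one budget constraint. The construction relies on goods of different sizes, and it does not resolve the questions of \cite{CES24} about matroid constraints.

\section{Preliminaries}

Let $N$ be a set of $n$ agents and $M$ a finite set of indivisible goods. Each agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$, which is additive unless stated otherwise. A valuation $v$ is \emph{XOS} if it is a maximum of nonnegative additive valuations, and \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$. Every XOS valuation is subadditive. An \emph{allocation} $A=(A_i)_{i\in N}$ consists of pairwise disjoint bundles, and may leave goods unallocated.

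\subsection{Feasibility Constraints}

A \emph{downward-closed constraint} is a nonempty family of \emph{feasible} bundles that is closed under taking subsets. An allocation is feasible if all its bundles are, and in constrained instances we consider only feasible allocations. We use two special cases.
\begin{itemize}
\item \emph{Budget constraints.} Each good has a positive size, and a bundle is feasible if its total size is at most a budget $B$. The model of \cite{WLG21} allows a different budget for each agent. Using a common budget only strengthens our negative results.
\item \emph{Conflict constraints.} The goods are the vertices of a graph, and the feasible bundles are its independent sets.
\end{itemize}

\subsection{Fairness and Efficiency Desiderata}\label{sec:desiderata}

\begin{definition}[Approximate EF$k$]
Let $\alpha\in(0,1]$ and let $k\ge1$ be an integer. An allocation $A$ is \emph{$\alpha$-EF$k$} if, for all distinct agents $i,j$, there is a set $S\subseteq A_j$ with $|S|\le k$ and $v_i(A_i)\ge\alpha\, v_i(A_j\setminus S)$.
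\end{definition}

\begin{definition}[Pareto optimality]
An allocation is \emph{PO} if no allocation is at least as good for every agent and strictly better for some agent. It is \emph{weakly PO} if no allocation is strictly better for every agent.
\end{definition}

A constrained instance induces an unconstrained instance with the XOS valuations
\[
\tilde v_i(S)=\max\{v_i(S'):S'\subseteq S\text{ is feasible}\}.
\]
These agree with $v_i$ on feasible bundles. Conversely, in the induced instance, trimming each bundle to its owner's best feasible subset preserves all utilities and preserves $\alpha$-EF$k$. Hence one of the two instances has an $\alpha$-EF$k$ and (weakly) PO allocation if and only if the other does.

\subsection{Maximum Nash Welfare}

An \emph{MNW allocation} maximizes the number of agents with positive utility and, subject to that, the product of the positive utilities. Every MNW allocation is PO. We include the short proof of its known fairness guarantee for completeness.

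\begin{lemma}\label{lem:split}
Let $v$ be subadditive, $t\ge0$, and $S\ne\emptyset$. If $v(S\setminus\{g\})>2t$ for every $g\in S$, then $S$ can be split into two parts that are each worth more than $t$.
\end{lemma}
\begin{proof}
Take an inclusion-minimal $P\subseteq S$ with $v(P)>t$, and any $g\in P$. Then $2t<v(S\setminus\{g\})\le v(P\setminus\{g\})+v(S\setminus P)\le t+v(S\setminus P)$.
\end{proof}

\begin{proposition}[\cite{WLG21,WCN24}]\label{prop:mnw}
For subadditive valuations, and hence for additive valuations under any downward-closed constraint, every MNW allocation is $1/4$-EF1 and PO.
\end{proposition}
\begin{proof}
Suppose that $i$ violates $1/4$-EF1 towards $j$ in an MNW allocation $A$. By Lemma~\ref{lem:split}, $A_j$ splits into two parts that are each worth more than $2v_i(A_i)$ to $i$. Let $j$ keep the part she prefers, which is worth at least $v_j(A_j)/2$ to her, and give the other part to $i$ in place of $A_i$. If $v_i(A_i)=0$, more agents now have positive utility. Otherwise, the product of the positive utilities has increased. Both are contradictions.
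\end{proof}

\section{The Unbeatable Fairness of Maximum Nash Welfare}

\begin{theorem}\label{thm:main}
For every $\alpha\in(1/4,1]$ and every integer $k\ge1$, there is an instance with a common budget and strictly positive additive valuations in which no $\alpha$-EF$k$ allocation is weakly PO.
\end{theorem}

\begin{theorem}\label{thm:small}
For every $\alpha\in(1/2,1]$ and all integers $k,\kappa\ge1$, there is an instance with a common budget $B$, strictly positive additive valuations, and all sizes at most $B/\kappa$, in which no $\alpha$-EF$k$ allocation is weakly PO.
\end{theorem}

Theorem~\ref{thm:small} should be compared with the result of \cite{WLG21} that MNW is $(1/2-5/\kappa^{1/4})$-EF1 when all sizes are at most $B/\kappa$.

To see the idea, fix $c\in(1/\alpha,4)$ and consider a variant of an example from \cite{WLG21}. There is one big good, which fills the budget, and a heap of tiny goods. Agent $i$ values the big good at $1$ and the heap at $c$. Agent $j$ values only the heap, at $1$. Giving the big good to $i$ and the heap to $j$ yields utilities $(1,1)$, and is unfair. In every fair allocation, the product of the utilities is bounded away from $1$; for example, splitting the heap gives a product of at most $c/4$.

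Rescaling the two valuations by reciprocal factors moves the unfair allocation along the hyperbola $u_iu_j=1$, while the fair allocations stay strictly below it. If we could choose freely among many rescaled copies, every fair allocation of one copy would be dominated by the unfair allocation of another.

Section~\ref{sec:worlds} shows how a budget constraint can offer such a choice, provided that the goods which vary between copies are finely divided. Section~\ref{sec:descent} makes the hyperbola argument precise. Section~\ref{sec:proofs} proves both theorems. Its main task is to handle the big good, which cannot be finely divided.

\subsection{Collapsing Alternate Worlds into One Instance}\label{sec:worlds}

\begin{definition}[Economy]
An \emph{economy} consists of a finite set $N_0$ of \emph{core agents}, a finite and possibly empty set of indivisible \emph{big goods}, and a finite nonempty set of \emph{worlds}. Each world $w$ has a \emph{fee} $f_w\in[0,1]$ and $p\ge1$ divisible goods of its own, called \emph{lots}. The number $p$ is the same for all worlds. Every big good and every lot has size $1$ and has a nonnegative value to each core agent. Sizes and values are additive, and scale linearly on fractions of lots.

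An \emph{allocation in world $w$} gives the core agents disjoint bundles $X_i$ of size at most $1$, made of big goods and fractions of lots of $w$. We write $X_i^{\lot}$ for the part of $X_i$ that consists of lots. An \emph{outcome} $O=(w,X,\mu)$ consists of a world, an allocation in it, and an amount of money $\mu_i\ge0$ for each core agent. Define
\[
u_i(O)=v_i(X_i)+\mu_i,\qquad \cost(O)=f_w+\sum_{i\in N_0}\mu_i .
\]
\end{definition}

Note that the big goods are available in every world.

\begin{definition}[Wasteful economy]
An outcome $O=(w,X,\mu)$ is \emph{$(\alpha,\varepsilon)$-admissible} if, for all core agents $i$ and $j\ne i$,
\[
u_i(O)\ge1,\qquad \mu_i\le50,\qquad u_i(O)\ge\alpha\,v_i(X_j^{\lot})-\varepsilon .
\]
An economy is \emph{$\alpha$-wasteful} if there is an $\varepsilon\in(0,1]$ with the following property. For every $(\alpha,\varepsilon)$-admissible outcome $O$, there is an outcome $O'$ that divides no lot and satisfies
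\[
u_i(O')\ge u_i(O)\ \text{ for all } i\in N_0,\qquad \cost(O')\le\cost(O)-\varepsilon .
\]
\end{definition}

\begin{lemma}\label{lem:collapse}
Let $\alpha\in(1/4,1]$ and let $k,\kappa\ge1$ be integers. If an $\alpha$-wasteful economy exists, then there is an instance with a common budget $B$ and strictly positive additive valuations in which no $\alpha$-EF$k$ allocation is weakly PO. If the economy has no big goods, then all sizes are at most $B/\kappa$.
\end{lemma}

The proof adds many agents, called guards, whose total welfare is high only when they give up the lots of a single world. It also adds coins. We then use the familiar fact that, when agents hold enough money, any gain in total welfare can be turned into a Pareto improvement. Here it is fairness that forces the guards to be rich enough.

\begin{proof}
Let $\varepsilon$ witness that the economy is $\alpha$-wasteful. Let $K$ be the number of worlds, and let $R\ge1$ bound the value of every lot to every core agent. Put $\gamma=1/(4(K+\kappa))$ and choose an integer
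\begin{equation}\label{eq:L}
L\ge\max\{\,|N_0|,\ 4pR/\gamma,\ kR/\varepsilon\,\}.
\end{equation}
In particular, $L\ge4/\gamma$ and $L\ge\kappa(p+1)$.

\paragraph{The instance.}
The agents are the core agents and, for each world $w$, a \emph{team} of $L$ \emph{guards} $(w,1),\dots,(w,L)$. Thus $n=|N_0|+KL\le2KL$. Choose $\omega>0$ such that $1/\omega$ is an integer and $\omega\le\min\{\varepsilon/n,\,1/(k+1)\}$. Put $C=5n/\omega$ and $\zeta=1/(\kappa KL^2)$. There are five kinds of goods, and all values not listed are zero.
\begin{itemize}
\item \emph{Big goods.} These have size $1$ and the same values to core agents as in the economy.
\item \emph{Pieces.} Each lot of each world $w$ is cut into $L$ pieces of size $1/L$. A core agent values a piece at $1/L$ times her value for the lot. The $x$-th piece is \emph{guarded} by $(w,x)$, who values it at $\gamma/p$.
\item \emph{Tokens.} Each guard $(w,x)$ has $\kappa$ tokens of her own. Each has size $1/\kappa$ and is worth $2\gamma-f_w/L>0$ to her.
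\item \emph{Links.} For each pair of guards from different teams, there is one link. It has size $\zeta$ and is worth $4\gamma/L$ to each of these two guards.
\item \emph{Coins.} There are $C$ coins. Each has size $\zeta/(2C)$ and is worth $\omega$ to every agent, so their total value is $5n$.
\end{itemize}
The budget is $B=1+\zeta/2$. All goods other than big goods have size at most $B/\kappa$.

The number $1$ and all non-coin sizes are multiples of $\zeta$. Hence \emph{a bundle is feasible if and only if its non-coin goods have total size at most $1$}. A guard who holds all her tokens therefore holds no piece or link. A guard who holds $\kappa-1$ tokens has room for all $p$ of her pieces and all $(K-1)L$ of her links, because their total size is at most $(p+1)/L\le1/\kappa$. Finally, a guard's value for all non-coin goods together is at most
\begin{equation}\label{eq:one}
2\gamma\kappa+\gamma+4\gamma(K-1)\le1 .
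\end{equation}

\paragraph{Standard bundles.}
Let $W_0$ be the total value obtained by crediting each guard with $\kappa-1$ of her tokens and all her pieces, and counting each link once. For a world $w$, the \emph{standard bundles for $w$} are as follows. Each guard of team $w$ takes all her tokens. Every other guard takes $\kappa-1$ of her tokens and all her pieces. Each link goes to one of its two guards who is outside team $w$. These bundles are feasible, they leave all big goods and all pieces of $w$ unused, and their total value to the guards is
\begin{equation}\label{eq:standard}
W_0+L\,(2\gamma-f_w/L-\gamma)=W_0+\gamma L-f_w .
\end{equation}

Now fix an $\alpha$-EF$k$ allocation $A$. We will find an allocation that is strictly better for everyone. If at least $n$ coins are unallocated, it suffices to give one to each agent, so assume otherwise.

\paragraph{Step 1: Fairness spreads the coins.}
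Some agent holds coins worth at least $5-\omega$. Since $\alpha>1/4$ and $(k+1)\omega\le1$,
\begin{equation}\label{eq:floor}
v_i(A_i)\ge\tfrac14(5-\omega-k\omega)\ge1\qquad\text{for every agent }i .
\end{equation}
At least half of the agents are guards, so some guard holds coins worth at most $10$. By \eqref{eq:one}, her utility is at most $11$. Her $\alpha$-EF$k$ condition shows that each core agent holds coins worth at most $44+k\omega\le45$.

\paragraph{Step 2: Mixing worlds is expensive.}
Call a guard \emph{full} if she holds all her tokens in $A$. Let $s_z$ be the number of full guards in team $z$, and let $w$ be a world that maximizes this number. Put $s=\sum_z s_z$ and $r=s-s_w$. Let $d$ be the number of pieces that are held by core agents and whose guard is not full. Let $W$ be the total value that the guards derive from non-coin goods in $A$.

Compared with $W_0$, each full guard gains one token and loses her pieces. Every link between two full guards is lost, and so are the $d$ pieces just counted. Therefore
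\[
W\le W_0+\sum_z s_z\Big(\gamma-\frac{f_z}{L}\Big)-\frac{4\gamma}{L}\cdot\frac{s^2-\sum_z s_z^2}{2}-\frac{\gamma d}{p}.
\]
We have $s^2-\sum_z s_z^2\ge s^2-s\,s_w=sr$. Since fees lie in $[0,1]$, we also have $\sum_z s_zf_z/L\ge s_wf_w/L\ge f_w-(L-s_w)/L$. Writing $\Psi=L-s+2sr/L$, we obtain
\begin{equation}\label{eq:loss}
(W_0+\gamma L-f_w)-W\ \ge\ \gamma\Psi-\frac{L-s_w}{L}+\frac{\gamma d}{p}.
\end{equation}

We claim that $\Psi\ge r$. If $s\ge L$, then $2sr/L\ge2r$, and $L-s\ge-r$ because $s_w\le L$. If $s<L$, then $r<L$, and so $\Psi\ge(L-s)r/L+sr/L=r$. This proves the claim.

It follows that $L-s_w=(L-s)+r\le2\Psi$. As $2/L\le\gamma/2$, the right side of \eqref{eq:loss} is at least
\[
\frac{\gamma\Psi}{2}+\frac{\gamma d}{p}\ \ge\ \frac{\gamma\,(pr+d)}{2p}.
\]
Call a piece \emph{stray} if it is held by a core agent and belongs to a world other than $w$. Let $\Omega$ be the total value of the stray pieces to their holders. At most $pr$ stray pieces have a full guard, and at most $d$ do not. By \eqref{eq:L}, each is worth at most $R/L\le\gamma/(4p)$. Hence
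\begin{equation}\label{eq:stray}
W\le W_0+\gamma L-f_w-2\Omega .
\end{equation}

\paragraph{Step 3: Finding a cheaper outcome.}
Define an outcome $O=(w,X,\mu)$ as follows. For each core agent $i$, let $X_i$ consist of the big goods and the pieces of world $w$ in $A_i$. Let $\mu_i$ be her value for the coins and stray pieces in $A_i$. Then $u_i(O)=v_i(A_i)$. The core agents hold coins worth $\sum_i\mu_i-\Omega$ in total. So, by \eqref{eq:stray}, the total utility $U$ of the guards in $A$ satisfies
\[
U\le W+5n-\Big(\sum_i\mu_i-\Omega\Big)\le W_0+\gamma L+5n-\cost(O)-\Omega .
\]

If $\Omega\ge\varepsilon$, set $O'=O$. If $\Omega<\varepsilon$, then $O$ is $(\alpha,\varepsilon)$-admissible. Indeed, Step~1 gives $u_i(O)\ge1$ and $\mu_i\le45+\Omega\le50$. Moreover, any $k$ pieces are worth at most $kR/L\le\varepsilon$ to a core agent, so $\alpha$-EF$k$ gives $u_i(O)\ge\alpha v_i(X_j^{\lot})-\varepsilon$. In this case, let $O'$ be the outcome provided by wastefulness.

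In both cases, the outcome $O'=(w',X',\mu')$ uses lots only in multiples of $1/L$, gives each core agent $i$ utility at least $v_i(A_i)$, and satisfies
\begin{equation}\label{eq:saving}
U\le W_0+\gamma L+5n-\cost(O')-\varepsilon .
\end{equation}

\paragraph{Step 4: Making everyone better off.}
Give each core agent $i$ the bundle $X'_i$, and give the guards their standard bundles for $w'$. Define the \emph{claim} of a core agent $i$ to be $\mu'_i$. Define the claim of a guard to be her utility in $A$ minus the value of her standard bundle. All claims are nonnegative, by \eqref{eq:one} and \eqref{eq:floor}. By \eqref{eq:standard} and \eqref{eq:saving}, they sum to
\[
\sum_i\mu'_i+U-(W_0+\gamma L-f_{w'})\le5n-\varepsilon .
\]
Give an agent with claim $x$ exactly $\lfloor x/\omega\rfloor+1$ coins. This uses coins worth at most $5n-\varepsilon+n\omega\le5n$. The resulting allocation is feasible, and every agent strictly prefers it to $A$.

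\paragraph{Step 5: Making the valuations positive.}
We have shown that every feasible allocation either violates $\alpha$-EF$k$ or can be strictly improved for all agents. There are finitely many allocations, and each alternative is certified by finitely many strict inequalities. These inequalities still hold after a sufficiently small positive constant is added to every value $v_i(g)$.
\end{proof}

\subsection{Making Every Fair Outcome Wasteful}\label{sec:descent}

We now give a sufficient condition for wastefulness. Each world will have a \emph{height} $h$ and a \emph{tilt} $\ell$, and its unfair allocation will give two agents the values $q^{h-\ell}$ and $q^{h+\ell}$, where $q$ is slightly larger than $1$. The height selects a hyperbola, and the tilt selects a point on it. Higher worlds will have higher fees.

\begin{lemma}\label{lem:descent}
Let $\alpha\in(0,1]$ and $c>1/\alpha$. Let $\varphi:[0,1]\to[0,4)$ be continuous, with $\varphi(1)=1$ and $y\varphi(y)<1$ for all $y<1$. Then there are $q>1$ and integers $H\ge T\ge2$ with $q^T\ge4$ for which the following holds.

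Consider an economy whose fees are not yet specified. Suppose that its core agents are split into two sides, that each world has a height in $\{-H,\dots,H\}$ and a tilt in $\{0,\dots,T\}$, and that it has these two properties.
\begin{enumerate}
\item[\textup{(P1)}] For every allocation $X$ in a world of height $h$ and tilt $\ell$, there are agents $a,a'$ on opposite sides and a number $y\in[0,1]$ such that
\[
v_a(X_a)\le\varphi(y)\,q^{h-\ell},\qquad v_{a'}(X_{a'})\le y\,q^{h+\ell},\qquad v_a(X_{a'}^{\lot})\ge cy\,q^{h-\ell}.
\]
\item[\textup{(P2)}] Let $i,j$ be any agents on opposite sides and let $h$ be any height. Among any two consecutive tilts there is one, $\ell$, for which some world of height $h$ has an allocation of the following kind. It divides no lot, gives $i$ value $q^{h-\ell}$, gives $j$ value $q^{h+\ell}$, and gives every other agent at least as much value as any allocation in any world gives her.
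\end{enumerate}
Then the fees can be chosen so that the economy is $\alpha$-wasteful.
\end{lemma}

\begin{proof}
For $\eta>0$, let $J_\eta=\{y\in[0,1]:\varphi(y)+2\eta\ge\alpha cy\}$. This set is compact and contains $0$. Since $\varphi(1)=1<\alpha c$, we can fix $\eta_0>0$ with $1\notin J_{\eta_0}$. On $J_{\eta_0}$, the continuous functions $y$, $\varphi(y)/4$, and $y\varphi(y)$ are all less than $1$, so they have a common upper bound $\theta_0<1$. Put $\eta=\min\{\eta_0,(1-\theta_0)/7\}$ and $\theta=\theta_0+6\eta<1$. Since $y+\varphi(y)+\eta\le6$, every $y\in J_\eta$ satisfies
\begin{equation}\label{eq:theta}
y+\eta\le\theta,\qquad\varphi(y)+\eta\le4\theta,\qquad(y+\eta)(\varphi(y)+\eta)\le\theta .
\end{equation}
Let $q=\theta^{-1/4}$. Choose $T\ge2$ with $q^T\ge4$, and then choose $H\ge T$ with
\begin{equation}\label{eq:H}
q^{H-1}\ge100\,q^{2T}/\eta+50 .
\end{equation}
Put $\varepsilon=\eta q^{-H-T}/(2H+1)$. Give each world of height $h$ the fee $(h+H)\varepsilon$, which lies in $[0,2H\varepsilon]\subseteq[0,1]$.

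Let $O=(w,X,\mu)$ be $(\alpha,\varepsilon)$-admissible, and let $w$ have height $h$ and tilt $\ell$. Take $a,a',y$ from (P1), and write $u=u_a(O)$, $u'=u_{a'}(O)$, and $\lambda=\mu_a+\mu_{a'}$. We will use (P2) to find an allocation that gives $a$ and $a'$ values at least $u$ and $u'$. We form $O'$ from this allocation by giving no money to $a$ and $a'$ and leaving everyone else's money unchanged. Then no agent is worse off, and $\cost(O')-\cost(O)$ is the change in the fee minus $\lambda$.

\paragraph{Case 1: $\lambda>\eta q^{h-T}$.}
Here we replace the money by a higher world. Since $\lambda\le100$, we have $q^h<100q^T/\eta$. By (P1), $q^T\ge4$, and \eqref{eq:H},
\[
\max\{u,u'\}\le q^{h+T}+50\le q^{H-1}.
\]
Apply (P2) with $(i,j)=(a,a')$, height $H$, and tilts $0$ and $1$. Both agents receive at least $q^{H-1}$. The fee rises by at most $2H\varepsilon$, while $\lambda>\eta q^{-H-T}=(2H+1)\varepsilon$. So the cost falls by at least $\varepsilon$.

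\paragraph{Case 2: $\lambda\le\eta q^{h-T}$.}
Here we move to a lower world. By (P1),
\[
u\le(\varphi(y)+\eta)\,q^{h-\ell},\qquad u'\le(y+\eta)\,q^{h+\ell}.
\]
Admissibility and (P1) also give $u\ge\alpha cy\,q^{h-\ell}-\varepsilon\ge(\alpha cy-\eta)q^{h-\ell}$. Hence $y\in J_\eta$. Using \eqref{eq:theta}, $\theta=q^{-4}$, and $q^T\ge4$, we get
\begin{equation}\label{eq:below}
\max\{u,u'\}\le q^{h+T-4},\qquad uu'\le q^{2h-4}.
\end{equation}
Since $u\ge1$, we have $h\ge4-T>-H$. Thus $h-1$ is a valid height.

Let $t$ be the least integer such that $t\ge-T$ and $u\le q^{h-1+t}$. By \eqref{eq:below}, $t\le T-3$. We claim that $u'\le q^{h-2-t}$. If $t=-T$, this follows from the first bound in \eqref{eq:below}. Otherwise $u>q^{h-2+t}$, and it follows from the second bound. Therefore
\[
u\le q^{(h-1)+\tau}\quad\text{and}\quad u'\le q^{(h-1)-\tau}\qquad\text{for both }\tau\in\{t,t+1\}.
\]
Now apply (P2) at height $h-1$. If $t\ge0$, use $(i,j)=(a',a)$ and the tilts $t$ and $t+1$. If $t\le-1$, use $(i,j)=(a,a')$ and the tilts $-t-1$ and $-t$. Either way, $a$ and $a'$ receive at least $u$ and $u'$, and the fee falls by $\varepsilon$.
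\end{proof}

\subsection{Tightness of the Two Guarantees}\label{sec:proofs}

We begin with small goods, where two core agents suffice.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix $c\in(1/\alpha,2)$, so that $c>1$, and let $\varphi(y)=1+(c-1)(1-y)$. For $y<1$, we have $y\varphi(y)\le y(2-y)<1$. Take $q,T,H$ from Lemma~\ref{lem:descent}.

The economy has one agent on each side and no big goods. It has a world $(i,j,h,\ell)$ for each ordering $(i,j)$ of the two agents, each height $h$, and each tilt $\ell$. This world has two lots $Y$ and $Z$, valued as follows.
\begin{center}
\begin{tabular}{c|cc}
\toprule
 & $Y$ & $Z$\\
\midrule
Agent $i$ & $c\,q^{h-\ell}$ & $q^{h-\ell}$\\
Agent $j$ & $q^{h+\ell}$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Giving $Z$ to $i$ and $Y$ to $j$ establishes (P2).

For (P1), take $(a,a')=(i,j)$, and let $y$ be the fraction of $Y$ held by $j$. Agent $i$ holds a fraction $x\le1-y$ of $Y$ and at most a fraction $1-x$ of $Z$. Her value is thus at most $(cx+1-x)q^{h-\ell}\le\varphi(y)q^{h-\ell}$. The other two inequalities are immediate. Lemmas~\ref{lem:descent} and~\ref{lem:collapse} complete the proof.
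\end{proof}

To reach $1/4$, we want the envious agent to hold a big good of value $q^{h-\ell}$, which she loses entirely if she takes any part of $Y$. This calls for a whole ladder of big goods of different values. But big goods are available in every world, so she could simply take the best one. Assigning that good to another agent does not stop her, since a fair allocation may take it away from that agent.

Our solution is to allow this, and to make the agents interchangeable. An agent who loses her big good inherits the role of the envious agent. Counting will show that someone is always left in that role.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c\in(1/\alpha,4)$ and let $\varphi(y)=\max\{1,c(1-y)\}$. Then $\varphi<4$, and for $y<1$ we have $y\varphi(y)\le\max\{y,c/4\}<1$. Take $q,T,H$ from Lemma~\ref{lem:descent}. Put
\[
I=\{-H-T,\dots,H\},\qquad R=q^{H+T}.
\]

\paragraph{Agents and big goods.}
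For each $t\in I$, each of the two sides has one big good of \emph{type} $t$ and two agents of type $t$. An agent of type $t$ values her side's big good of type $t$ at $R$. She values her side's big good of any other type $t'$ at $q^{t'}$. The big goods of the other side are worthless to her.

\paragraph{Worlds.}
There is a world $(i,j,h,\ell)$ for every ordered pair $(i,j)$ of agents on opposite sides, every height $h$, and every tilt $\ell$ such that the type of $i$ is not $h-\ell$. In this world, let $b$ be the big good of type $h-\ell$ on the side of $i$.

For every big good other than $b$, appoint as its \emph{keeper} an agent of the same side and type who is neither $i$ nor $j$. This is possible because there are two such agents of each side and type, and each side contains only one of $i$ and $j$. Let $D$ consist of $i$ and the keepers on her side. Let $D'$ consist of $j$ and the keepers on her side. Then
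\[
|D|=|I|,\qquad|D'|=|I|+1 .
\]
The world has the following lots.
\begin{itemize}
\item A lot $Y$, worth $c\,q^{h-\ell}$ to every agent in $D$, worth $q^{h+\ell}$ to every agent in $D'$, and worthless to all others.
\item For each agent outside $D\cup D'$, a personal lot that is worth $R$ to her and is worthless to all others.
\end{itemize}
Every world therefore has $p=2|I|$ lots. No big good or lot is worth more than $R$ to anyone, since $c<4\le q^T$. As bundles have size at most $1$, no allocation gives any agent value more than $R$.

\paragraph{Property (P2).}
Fix $i$, $j$, and $h$. Among two consecutive tilts, at least one, $\ell$, is such that $h-\ell$ differs from the type of $i$. In the world $(i,j,h,\ell)$, give $b$ to $i$ and $Y$ to $j$. Give each keeper her big good, and give each remaining agent her personal lot. Then $i$ receives $q^{h-\ell}$, $j$ receives $q^{h+\ell}$, and everyone else receives $R$.

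\paragraph{Property (P1).}
Let $X$ be any allocation in a world $(i,j,h,\ell)$.

The side of $j$ has $|I|$ big goods, whereas $|D'|=|I|+1$. So some agent $a'\in D'$ holds no big good of her side. Let $y$ be the fraction of $Y$ that she holds. Since $Y$ is the only lot of this world that she values, $v_{a'}(X_{a'})=y\,q^{h+\ell}$.

The side of $i$ has $|I|-1$ big goods other than $b$, whereas $|D|=|I|$. So some agent $a\in D$ holds none of these. No agent in $D$ has type $h-\ell$, and hence $a$ values $b$ at $q^{h-\ell}$. If she holds $b$, nothing else fits in her bundle, and her value is $q^{h-\ell}$. Otherwise all her value comes from $Y$, and it is at most $c(1-y)q^{h-\ell}$. In both cases, $v_a(X_a)\le\varphi(y)q^{h-\ell}$. Finally, $v_a(X_{a'}^{\lot})=cy\,q^{h-\ell}$.

By Lemma~\ref{lem:descent}, suitable fees make this economy $\alpha$-wasteful. Lemma~\ref{lem:collapse} with $\kappa=1$ yields the required instance.
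\end{proof}

\subsection{Implications}

\begin{corollary}\label{cor:all}
Fix an integer $k\ge1$. In each of the following settings, every instance has an $\alpha$-EF$k$ and PO allocation if and only if $\alpha\le1/4$:
\begin{enumerate}
\item[\textup{(a)}] additive valuations under budget constraints;
\item[\textup{(b)}] additive valuations under downward-closed constraints;
\item[\textup{(c)}] XOS valuations, or subadditive valuations, without constraints;
\item[\textup{(d)}] additive valuations under conflict constraints.
\end{enumerate}
The same holds with weak PO in place of PO.
\end{corollary}

\begin{proof}
Existence for $\alpha\le1/4$ is Proposition~\ref{prop:mnw}. For $\alpha>1/4$, Theorem~\ref{thm:main} gives (a) and (b), and its induced instance (Section~\ref{sec:desiderata}) gives (c).

For (d), take the agents and goods constructed for Theorem~\ref{thm:main}, where $\kappa=1$. Replace the budget by the graph in which every big good and every token is adjacent to all other non-coin goods. Coins still have no effect on feasibility, and a full guard still holds no piece or link. The standard bundles and the bundles of every outcome remain feasible.

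The only other use of the budget in the proof of Lemma~\ref{lem:collapse} is to ensure that $X_i$ has size at most $1$ in Step~3. We ensure this by omitting from $X_i$ the pieces that are worthless to $i$. This suffices because each core agent values at most one lot of each world, and a holder of a big good holds no pieces. The omission changes no utility and can only decrease $v_j(X_i^{\lot})$, so the rest of the proof is unchanged.
\end{proof}

\paragraph{Implication for approximate efficiency.}
Each of our instances has finitely many allocations, and every $\alpha$-EF$k$ allocation can be strictly improved for all agents. So there is a $\delta>0$, depending on the instance, such that every $\alpha$-EF$k$ allocation can be improved by a factor of $1+\delta$ for all agents at once. As in Step~5 of Lemma~\ref{lem:collapse}, the impossibility also holds on an open set of valuation profiles, so it does not depend on ties.

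\section{A Stronger Guarantee for Two Agents}\label{sec:two}

MNW can be arbitrarily close to its worst case of $1/4$ with only two agents~\cite{WLG21}. With two agents, however, it can be beaten. The argument compares consecutive PO allocations, a device also used in \cite{CN26}.

\begin{proposition}\label{prop:two}
Two agents with subadditive valuations always have a $1/2$-EF1 and PO allocation. The factor $1/2$ cannot be improved, even for identical additive valuations under a common budget.
\end{proposition}

\begin{proof}
List the PO allocations in nondecreasing order of agent 1's utility, and thus in nonincreasing order of agent 2's utility. Suppose that none is $1/2$-EF1. In the first, agent 2 has utility $v_2(M)$, and in the last, agent 1 has utility $v_1(M)$. So there are consecutive allocations $A$ and $A'$ such that agent 1 violates $1/2$-EF1 in $A$ and agent 2 violates it in $A'$.

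By Lemma~\ref{lem:split} and monotonicity, $M$ splits into two parts that are each worth more than $v_1(A_1)$ to agent 1. Let agent 2 choose one of them, and give the other to agent 1. Agent 2 receives at least $v_2(M)/2>v_2(A'_2)$. Any PO allocation that is at least as good as this one for both agents lies strictly between $A$ and $A'$ in the list, which is a contradiction.

For tightness, take one good of size $2t$ and value $t$, together with $2t$ goods of size $1$ and value $1$. Let the budget be $2t$. If nobody holds the big good, some agent has utility at most $t$. Hence every PO allocation gives the big good to one agent and all the small goods to the other. Such an allocation is $\alpha$-EF1 only for $\alpha\le t/(2t-1)$, which tends to $1/2$.
\end{proof}

\section{Discussion}

Under budget constraints, and in every broader setting up to subadditive valuations, no efficient rule has a better worst-case EF1 guarantee than MNW. Several directions remain.

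\paragraph{Few agents.}
The optimal factor is $1/2$ for two agents and $1/4$ when the number of agents is unrestricted. Our instances need many guards, so better rules may exist for small groups.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\textbf{Open Question:} Do three agents always have a $1/2$-EF1 and PO allocation under budget constraints?}}
\end{center}

\paragraph{Trading efficiency for fairness.}
Barman and Suzuki~\cite{BS26} show that, for subadditive valuations, exact EF1 is compatible with a factor-two relaxation of PO. Our results describe the other end of this tradeoff, where efficiency is exact or nearly so. The curve between these two ends is not determined here.

\paragraph{Complete allocations.}
Like the model of \cite{WLG21}, our constrained instances allow goods to remain unallocated. When all goods must be allocated, even the existence of an EF1 allocation under a general matroid constraint is open~\cite{CES24,CSV26}. Our technique draws its force from Pareto optimality and does not settle that question.

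\end{document}
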